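\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\ddc}{dd^c}
\newcommand{\MA}{\mathrm{MA}}

\subjclass[2020]{37F80 (primary), 32U05, 32W20, 37A25 (secondary)}
\keywords{Complex H\'enon maps, Multiple mixing, Monge-Amp\`ere measures}

\begin{document}

\title{A short proof that complex H\'enon maps are\\ exponentially mixing of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
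Bianchi and Dinh proved that the measure of maximal entropy of a complex H\'enon map
is exponentially mixing of all orders for H\"older observables. We derive this theorem
from the basic properties of the Green functions by integration by parts.
The rate that we obtain does not depend on the order.
\end{abstract}

\maketitle

\noindent
{\bf Notation.}
We write $\langle\nu,\phi\rangle$ for $\int\phi\,d\nu$, we set
$\ddc:=\frac i\pi\partial\overline\partial$, and we abbreviate plurisubharmonic to p.s.h.
The constants implicit in $\lesssim$ may depend on the map $f$, the order $\kappa$ and the
exponent $\gamma$, but never on the observables or the times.
The symbol $O(1)$ stands for a bounded function.

\section{Introduction}

A complex H\'enon map is a polynomial automorphism $f$ of $\C^2$, of degree $d\geq2$,
such that the indeterminacy points $I^+$ of $f$ and $I^-$ of $f^{-1}$ in $\P^2$ are distinct.
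It has a unique measure of maximal entropy $\mu$, which has compact support and is Bernoulli
\cite{BLS93,BS91,Sibony99}. This note concerns the speed at which observations made at
distant times become independent under $\mu$.

\begin{definition}\label{d:mixing}
Let $\kappa\geq1$ and $0<\theta<1$. The measure $\mu$ is \emph{exponentially mixing of order
$\kappa$ with rate $\theta$} for $\Cc^\gamma$ observables if
\[
\Big|\Big\langle\mu,\prod_{j=0}^\kappa g_j\circ f^{n_j}\Big\rangle
-\prod_{j=0}^\kappa\langle\mu,g_j\rangle\Big|
\lesssim \theta^{\min_{0\leq j<\kappa}(n_{j+1}-n_j)}\prod_{j=0}^\kappa\|g_j\|_{\Cc^\gamma}
\]
for all real functions $g_0,\dots,g_\kappa$ of class $\Cc^\gamma$ and all integers
$0=n_0\leq n_1\leq\dots\leq n_\kappa$.
\end{definition}

Dinh \cite{Dinh05} established this property for $\kappa=1$. Bianchi and Dinh \cite{BD24}
established it for every $\kappa$, with rate $d^{-(\gamma/2)^{\kappa+1}/2}$.
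We prove their theorem in the following form, which gives the same rate for $\gamma=2$
and a better one for $\gamma<2$.

\begin{theorem}\label{t:main}
Let $f$ be a complex H\'enon map of degree $d$ and let $0<\gamma\leq2$.
For every $\kappa\geq1$, the measure of maximal entropy of $f$ is exponentially mixing
of order $\kappa$ with rate $d^{-\gamma/4}$ for $\Cc^\gamma$ observables.
\end{theorem}

The result of \cite{BD24} has been extended to automorphisms of compact K\"ahler manifolds
with simple action on cohomology \cite{BD23}, to generic birational maps of $\P^k$ by
De Th\'elin and Vigny \cite{DV24}, and to p.s.h.\ observables by Vergamini and Wu \cite{VW24}.
As explained in \cite{BD24}, it combines with a theorem of Bj\"orklund and Gorodnik \cite{BG20}
to give the Central Limit Theorem. We record this consequence, whose deduction is unchanged.

\begin{corollary}
If $g$ is H\"older continuous and $\langle\mu,g\rangle=0$, then
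$n^{-1/2}\sum_{j=0}^{n-1}g\circ f^j$ converges in law, with respect to $\mu$, to a centered
(possibly degenerate) Gaussian of variance $\sum_{n\in\mathbb Z}\langle\mu,g\,(g\circ f^n)\rangle$.
\end{corollary}

Here is the idea of the proof. Let $K^+$ and $K^-$ be the sets of points with bounded forward
and backward orbit, and let $\mu_\Delta$ be the image of $\mu$ by $z\mapsto(z,z)$.
The measures $\mu_\Delta$ and $\mu\otimes\mu$ are both Monge-Amp\`ere measures on
$K^+\times K^-$, for two potentials with the same growth at infinity. Two integrations by parts
then show that
\[
\langle\mu_\Delta-\mu\otimes\mu,\Phi\rangle\lesssim\epsilon
\]
whenever $\Phi$ is p.s.h.\ and grows at most like $\epsilon\log\|(z,w)\|$ on $K^+\times K^-$.
We apply this to a function of the iterates $f^n(z)$ and $f^{-n}(w)$ with $n\geq m$, for which
$\epsilon\lesssim d^{-m}$. To make such a function p.s.h., we add to it one term
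$A\log(1+\|\cdot\|^2)$ for each iterate involved. This costs nothing, because $\mu_\Delta$ and
$\mu\otimes\mu$ have the same marginals.

\medskip

Several ideas come from earlier work. The use of the product of the two Green currents on
$\C^2\times\C^2$, and of one-sided bounds for p.s.h.\ test functions, is due to Dinh
\cite{Dinh05}. The induction on $\kappa$, through an estimate which is uniform over the
future observations, is that of \cite{BD24}. The computation in Lemma \ref{l:measures}(i) is
a case of a formula of B{\l}ocki \cite{Blocki00}, and truncating by a maximum before
integrating by parts is a classical device of pluripotential theory \cite{BT82,Demailly}.

The simplification comes from measuring a test function by its growth at infinity.
The proof in \cite{BD24} rests on an equidistribution estimate from \cite{Dinh05} for the
automorphism $(f,f^{-1})$ of $\C^4$, which is obtained by solving a $\ddc$-equation on $\P^4$
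with a singular kernel. It also needs a regularization of currents, mass estimates for
their pull-backs, and the construction of p.s.h.\ products of observables.
The proof in \cite{DV24}, in a more general setting, uses super-potentials.
None of these tools is needed here, and no earlier result on mixing or on the speed of
equidistribution is used.

\section{Green functions and comparison of Monge-Amp\`ere measures}\label{s:green}

All that we need to know about $f$ is the following, see \cite{BLS93,BS91,Sibony99}.
\begin{enumerate}
\item[(H1)] The Green functions $G^\pm:=\lim d^{-n}\log^+\|f^{\pm n}\|$ are continuous and
p.s.h.\ on $\C^2$, vanish exactly on $K^\pm$, and satisfy $G^\pm\circ f^{\pm1}=d\,G^\pm$.
\item[(H2)] We have $\max(G^+,G^-)=\log^+\|\cdot\|+O(1)$, and the closure of $K^\pm$ in $\P^2$
is $K^\pm\cup I^\pm$.
\item[(H3)] The currents $T_\pm:=\ddc G^\pm$ are supported by $K^\pm$, and $\mu=T_+\wedge T_-$.
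This is an invariant probability measure, supported by the compact set $K:=K^+\cap K^-$.
\end{enumerate}

We also use the Bedford-Taylor calculus for continuous p.s.h.\ functions, see
\cite{BT82} and \cite[Chapter III, \S3]{Demailly}. For such a function $u$ and a positive closed
current $S$, the current $\ddc u\wedge S:=\ddc(uS)$ is positive and closed, and it only depends on
the values of $u$ on the support of $S$. Iterated products are local, symmetric, and continuous
under locally uniform convergence of the functions. They extend by linearity to differences of
continuous p.s.h.\ functions. If $\alpha,\beta$ are such differences, $S$ has bidimension $(1,1)$,
and $\alpha S$ has compact support, then
\begin{equation}\label{e:stokes}
\int\alpha\,\ddc\beta\wedge S=\int\beta\,\ddc\alpha\wedge S.
\end{equation}
This is the definition of $\ddc(\alpha S)$ when $\beta$ is smooth, and the general case follows
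by convolution.

\medskip

Let $(z,w)$ be the coordinates of $\C^4=\C^2\times\C^2$. The current $T:=T_+(z)\wedge T_-(w)$ is
supported by $X:=K^+\times K^-$. For $u$ continuous and p.s.h.\ on $\C^4$, consider the positive
measure $\MA(u):=(\ddc u)^2\wedge T$. Our potentials are
\[
v:=\max\big(G^-(z),G^+(w)\big)\qquad\text{and}\qquad
u_r:=\log\max(\|z-w\|,r)\quad\text{for }0<r\leq1.
\]
Note that $v=0$ on $K\times K$. By (H2), we have
\begin{equation}\label{e:growth}
v=\log^+\|(z,w)\|+O(1)\qquad\text{and}\qquad u_1=\log^+\|(z,w)\|+O(1)\qquad\text{on }X.
\end{equation}
The second estimate holds because $K^+$ and $K^-$ go to infinity in different directions, so that
$\|z\|+\|w\|\lesssim1+\|z-w\|$ on $X$. The goal of this section is the following inequality.

\begin{proposition}\label{p:key}
There is a constant $C$, depending only on $f$, with the following property.
If $\epsilon>0$ and $\Phi$ is a continuous p.s.h.\ function on $\C^4$ such that
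$\Phi-\epsilon v$ is bounded from above on $X$, then
\[
\langle\mu_\Delta-\mu\otimes\mu,\Phi\rangle\leq C\epsilon.
\]
\end{proposition}

We first identify the two measures.

\begin{lemma}\label{l:measures}
\begin{enumerate}
\item[{\rm(i)}] We have $\MA(v)=\mu\otimes\mu$.
\item[{\rm(ii)}] The measures $\MA(u_r)$ are supported by a fixed compact set and converge
weakly to $\mu_\Delta$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a:=G^-(z)$ and $b:=G^+(w)$, so that $\ddc a\wedge\ddc b\wedge T=\mu\otimes\mu$.
For $\delta>0$, the functions $\max(a,b-\delta)-a$ and $v-b$ have disjoint supports.
Letting $\delta\to0$ gives $\ddc(v-a)\wedge\ddc(v-b)=0$, whence
\[
\MA(v)=\ddc v\wedge\ddc a\wedge T+\ddc v\wedge\ddc b\wedge T-\mu\otimes\mu.
\]
On the support of $\ddc a\wedge T$ we have $a=0$, hence $v=b$. So the first term on the right
is $\mu\otimes\mu$. By symmetry, so is the second.

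(ii) The supports lie in $X\cap\{\|z-w\|\leq1\}$, which is compact by \eqref{e:growth}.
For $t\in\C^2$, the measure $\mu_t:=\ddc G^+(z)\wedge\ddc G^-(z-t)$ on $\C^2$ depends continuously
on $t$, and $\mu_0=\mu$. Recall that $(\ddc\log\max(\|t\|,r))^2$ is the uniform probability measure
$\sigma_r$ on the sphere $\{\|t\|=r\}$. For $\phi$ continuous with compact support in $\C^4$, we have
\[
\langle\MA(u_r),\phi\rangle=\int\Big(\int\phi(z,z-t)\,d\mu_t(z)\Big)d\sigma_r(t).
\]
Indeed, if $G^+$, $G^-$ and $\log\max(\|t\|,r)$ are replaced by smooth convolutions, this is
Fubini's theorem in the coordinates $(z,t)=(z,z-w)$, and both sides pass to the limit.
As $r\to0$, the right-hand side tends to $\int\phi(z,z)\,d\mu(z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Here ``near infinity'' means on $X$ minus a compact set. For a large constant $N$, the p.s.h.\
function $\max(\Phi+N,2\epsilon v)$ is equal to $\Phi+N$ on $K\times K$, which carries the two
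probability measures $\mu_\Delta$ and $\mu\otimes\mu$. By \eqref{e:growth}, it is equal to
$2\epsilon v$ near infinity. Replacing $\Phi$ by this function, we may assume that
$\chi:=\Phi-2\epsilon v$ vanishes near infinity.

The function $u_r-u_1$ is non-positive and vanishes near infinity. So \eqref{e:stokes} gives
\[
\langle\MA(u_r)-\MA(u_1),\Phi\rangle
=\int(u_r-u_1)\,\ddc\Phi\wedge\ddc(u_r+u_1)\wedge T\leq0.
\]
Letting $r\to0$, we get from Lemma \ref{l:measures} that
\begin{equation}\label{e:first}
\langle\mu_\Delta-\mu\otimes\mu,\Phi\rangle\leq\langle\MA(u_1)-\MA(v),\Phi\rangle
=\langle\MA(u_1)-\MA(v),\chi\rangle+2\epsilon\langle\MA(u_1),v\rangle.
\end{equation}
The number $\langle\MA(u_1),v\rangle$ is finite and depends only on $f$.

By \eqref{e:growth}, there is a constant $c$ such that $-2c\leq u_1-v-c\leq0$ on $X$.
Put $S:=\ddc(u_1+v)\wedge T$. Using \eqref{e:stokes} again, and then
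$\ddc\chi\wedge S\geq-2\epsilon\,\ddc v\wedge S$, we obtain
\begin{equation}\label{e:second}
\langle\MA(u_1)-\MA(v),\chi\rangle=\int(u_1-v-c)\,\ddc\chi\wedge S
\leq4c\epsilon\int\ddc v\wedge S.
\end{equation}

It remains to see that the last integral is finite. For every $N$, the function $\max(u_1+N,2v)$
is equal to $2v$ near infinity. By \eqref{e:stokes} with $\beta=1$, the positive measure
$\ddc\max(u_1+N,2v)\wedge\ddc v\wedge T$ has the same mass as $2\MA(v)$, namely $2$.
On any given ball, it agrees with $\ddc u_1\wedge\ddc v\wedge T$ once $N$ is large.
Hence $\int\ddc v\wedge S\leq3$. By \eqref{e:first} and \eqref{e:second}, the proposition holds with
$C:=12c+2\langle\MA(u_1),v\rangle$.
\end{proof}

\section{Exponential mixing of all orders and a further remark}\label{s:mixing}

Fix $\kappa\geq1$ and $0=n_0\leq n_1\leq\dots\leq n_\kappa$, and put $m:=\lfloor n_1/2\rfloor$.
Define a holomorphic map $\Gamma\colon\C^4\to(\C^2)^{\kappa+1}$ and a signed measure $\nu$ by
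\[
\Gamma(z,w):=\big(f^{-m}(w),f^{n_1-m}(z),\dots,f^{n_\kappa-m}(z)\big)
\qquad\text{and}\qquad\nu:=\Gamma_*(\mu_\Delta-\mu\otimes\mu).
\]
The measure $\nu$ is supported by $K^{\kappa+1}$ and has total variation at most $2$.
Its projection to each factor $\C^2$ is zero.

\begin{lemma}\label{l:nu}
For $0<\gamma\leq2$ and every real $\Cc^\gamma$ function $H$ on $(\C^2)^{\kappa+1}$, we have
\[
|\langle\nu,H\rangle|\lesssim d^{-\gamma m/2}\|H\|_{\Cc^\gamma}.
\]
\end{lemma}

\begin{proof}
After multiplying by a fixed cut-off function and normalizing, we may assume that $H$ is supported
by a fixed ball and that $\|H\|_{\Cc^\gamma}\leq1$.

Suppose first that $\gamma=2$. The function
$L(\zeta_0,\dots,\zeta_\kappa):=\sum_j\log(1+\|\zeta_j\|^2)$ is strictly p.s.h., so $AL+H$ and
$AL-H$ are p.s.h.\ for a constant $A>0$ depending only on the ball.
Moreover $\langle\nu,L\rangle=0$, since the projections of $\nu$ vanish.
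For $(z,w)\in X$ and $n\geq m$, (H1) gives
\[
\max(G^+,G^-)(f^n(z))=d^{-n}G^-(z)\leq d^{-m}v,\qquad
\max(G^+,G^-)(f^{-m}(w))=d^{-m}G^+(w)\leq d^{-m}v.
\]
As $n_j-m\geq m$ for $j\geq1$, it follows from (H2) that
$L\circ\Gamma\leq2(\kappa+1)d^{-m}v+O(1)$ on $X$. So Proposition \ref{p:key} applies to both functions
$(AL\pm H)\circ\Gamma$, with $\epsilon=2A(\kappa+1)d^{-m}$. It yields
\[
\pm\langle\nu,H\rangle=\langle\nu,AL\pm H\rangle\lesssim d^{-m}.
\]

For $\gamma<2$, let $H_\delta$ be the convolution of $H$ with a standard radial kernel at scale
$0<\delta\leq1$. Then $\|H-H_\delta\|_\infty\lesssim\delta^\gamma$ and
$\|H_\delta\|_{\Cc^2}\lesssim\delta^{\gamma-2}$. By the first case,
$|\langle\nu,H\rangle|\lesssim\delta^\gamma+\delta^{\gamma-2}d^{-m}$, and we choose $\delta=d^{-m/2}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Take $H(\zeta_0,\dots,\zeta_\kappa):=\prod_jg_j(\zeta_j)$, for which
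$\|H\|_{\Cc^\gamma}\lesssim\prod_j\|g_j\|_{\Cc^\gamma}$.
Since $\mu$ is invariant and $m\geq(n_1-1)/2$, Lemma \ref{l:nu} gives
\[
\Big|\Big\langle\mu,\prod_{j=0}^\kappa g_j\circ f^{n_j}\Big\rangle
-\langle\mu,g_0\rangle\Big\langle\mu,\prod_{j=1}^\kappa g_j\circ f^{n_j-n_1}\Big\rangle\Big|
=|\langle\nu,H\rangle|\lesssim d^{-\gamma n_1/4}\prod_{j=0}^\kappa\|g_j\|_{\Cc^\gamma}.
\]
For $\kappa=1$ this is the theorem. The general case follows by induction on $\kappa$, applied to
$g_1,\dots,g_\kappa$ and the times $n_j-n_1$.
\end{proof}

\begin{remark}
The gain over the rate of \cite{BD24} comes from smoothing the product $H$ once, rather than
interpolating in each observable in turn. This is possible because Lemma \ref{l:nu} does not
require $H$ to be a product.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLS93} E.~Bedford, M.~Lyubich, and J.~Smillie,
Polynomial diffeomorphisms of $\C^2$. IV. The measure of maximal entropy and laminar currents,
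\emph{Invent. Math.} \textbf{112} (1993), 77--125.

\bibitem{BS91} E.~Bedford and J.~Smillie,
Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity,
\emph{Invent. Math.} \textbf{103} (1991), 69--99.

\bibitem{BT82} E.~Bedford and B.~A.~Taylor,
A new capacity for plurisubharmonic functions,
\emph{Acta Math.} \textbf{149} (1982), 1--40.

\bibitem{BD24} F.~Bianchi and T.-C.~Dinh,
Every complex H\'enon map is exponentially mixing of all orders and satisfies the CLT,
\emph{Forum Math. Sigma} \textbf{12} (2024), e4; arXiv:2301.13535.

\bibitem{BD23} F.~Bianchi and T.-C.~Dinh,
Exponential mixing of all orders and CLT for automorphisms of compact K\"ahler manifolds,
arXiv:2304.13335.

\bibitem{BG20} M.~Bj\"orklund and A.~Gorodnik,
Central limit theorems for group actions which are exponentially mixing of all orders,
\emph{J. Anal. Math.} \textbf{141} (2020), 457--482.

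\bibitem{Blocki00} Z.~B{\l}ocki,
Equilibrium measure of a product subset of $\C^n$,
\emph{Proc. Amer. Math. Soc.} \textbf{128} (2000), 3595--3599.

\bibitem{Demailly} J.-P.~Demailly,
\emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DV24} H.~De Th\'elin and G.~Vigny,
Exponential mixing of all orders and CLT for generic birational maps of $\P^k$,
arXiv:2402.01178.

\bibitem{Dinh05} T.-C.~Dinh,
Decay of correlations for H\'enon maps,
\emph{Acta Math.} \textbf{195} (2005), 253--264.

\bibitem{Sibony99} N.~Sibony,
Dynamique des applications rationnelles de $\P^k$,
\emph{Panor. Synth\`eses} \textbf{8} (1999), 97--185.

\bibitem{VW24} M.~Vergamini and H.~Wu,
Mixing and CLT for H\'enon-Sibony maps: plurisubharmonic observables,
arXiv:2407.15418.

\end{thebibliography}

\end{document}
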